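\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{esint}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HD}{\mathcal{H}}
\newcommand{\family}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bc}{\overline{B}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\divg}{div}
\title[Small-constant uniform rectifiability: a short proof]
{A Short Proof of the Characterization of Small-Constant Uniform Rectifiability}
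\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Jeznach's theorem that six
small-constant conditions on a $d$-Ahlfors regular set in $\R^n$ are
equivalent, up to a power of the constant. They include approximation by flat
Lipschitz graphs, a Corona decomposition, and a small Carleson measure estimate
for Tolsa's $\alpha$ numbers. One application of the Vitali covering lemma
produces, in each ball, a large set of points at which the approximating planes
never turn. All six conditions are then read off from this set. The proof uses
no theorem on uniformly rectifiable sets and no Reifenberg parametrization, and
it gives an explicit power depending only on $d$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Uniform rectifiability, introduced by David and Semmes \cite{DS91,DS93}, is the
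scale-invariant form of rectifiability that governs the $L^2$ theory of
singular integrals. Much of its usefulness comes from the many ways in which it
can be detected. For instance, Tolsa \cite{To09} proved that a $d$-Ahlfors
regular set $E\subset\R^n$, with surface measure $\sigma$, is uniformly
rectifiable exactly when
\begin{equation}\label{eq:tolsa}
\sup_{x\in E,\ r>0}\ r^{-d}\int_{B(x,r)}\int_0^r
\alpha_\sigma(y,t)^2\,\frac{dt}{t}\,d\sigma(y)
\end{equation}
is finite. Here $\alpha_\sigma(y,t)$ is a normalized distance in $B(y,t)$ from
$\sigma$ to the flat measures.

A second line of work concerns sets that are almost flat at every scale. Semmes
\cite{Se} showed that chord-arc surfaces with small constant agree, in most of
each ball, with Lipschitz graphs of small slope, and Blatt \cite{Bl} extended
this to submanifolds of any co-dimension. Following the work of Kenig and Toro
\cite{KT97,KT99} on harmonic measure, the domains bounded by such surfaces have
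become a standard setting for elliptic boundary value problems; see for example
\cite{HMT,BEGTZ,DLM}.

Jeznach \cite{Je} connected the two subjects. He proved that smallness of
\eqref{eq:tolsa}, together with an upper density bound close to $1$, is
quantitatively equivalent to approximation by flat Lipschitz graphs and to four
other conditions. To estimate \eqref{eq:tolsa} he builds a small-constant
Corona decomposition, runs a second stopping time on an auxiliary lattice, and
proves a martingale estimate over adjacent dyadic systems. He combines these
with Tolsa's theorems for Lipschitz graphs and for general uniformly
rectifiable sets. The remaining implications rely on Reifenberg's disk theorem
\cite{Re}, on the uniform rectifiability of Ahlfors regular Reifenberg flat sets
\cite{DT}, and on Blatt's Lipschitz approximation. We know of no other proof of
the theorem.

The purpose of this paper is to prove the same theorem without any of this
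machinery. Two standard facts are needed to state it: the existence of dyadic
cubes, and of approximate tangent planes to rectifiable sets. Beyond these we
use only textbook results, chiefly the theorems of Brouwer, Kirszbraun and
Plancherel and the Vitali covering lemma.

\subsection{Main result and outline of the paper}

Fix integers $0<d<n$. Balls $B(x,r)$ are open, and $\lambda B$ is the
concentric dilate of $B$ by the factor $\lambda$. Hausdorff measure $\HD^d$ is
normalized to give mass $r^d$ to a $d$-dimensional disk of radius $r$. We write
$G(n,d)$ for the set of $d$-dimensional subspaces of $\R^n$, $\pi_V$ for the
orthogonal projection onto $V$, and $\|\cdot\|$ for the operator norm. An
\emph{$L$-Lipschitz graph} is the graph of an $L$-Lipschitz map $V\to V^\perp$
with $V\in G(n,d)$. Throughout, $E\subset\R^n$ is closed and
$\sigma=\HD^d|_E$. The following definitions are the ones used in \cite{Je}.

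\begin{defn}
The set $E$ is \emph{$d$-Ahlfors regular} with constant $C_E$ if
\[
C_E^{-1}r^d\le\sigma(B(x,r))\le C_Er^d\qquad\text{for all }x\in E,\ r>0.
\]
\emph{Lower} and \emph{upper} regularity refer to the first and the second
inequality alone.
\end{defn}

\begin{defn}
For $x\in E$ and $r>0$, put $B=B(x,r)$ and
\begin{align*}
b\beta_1(x,r)&=r^{-d-1}\inf_P\Big(\int_{B}\dist(y,P)\,d\sigma(y)
+\int_{B\cap P}\dist(y,E)\,d\HD^d(y)\Big),\\
b\beta_\infty(x,r)&=r^{-1}\inf_P\Big(\sup_{y\in E\cap\Bc}\dist(y,P)
+\sup_{y\in P\cap\Bc}\dist(y,E)\Big).
\end{align*}
Here $P$ runs over affine $d$-planes, which in the second line must meet $\Bc$.
We call $E$ \emph{$\delta$-Reifenberg flat} if $b\beta_\infty(x,r)\le\delta$
for all $x\in E$ and $r>0$.
\end{defn}

\begin{defn}
A \emph{flat measure} is one of the form $c\HD^d|_P$, with $c>0$ and $P$ an
affine $d$-plane. Let $\Lambda(B)$ consist of the $1$-Lipschitz functions on
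$\R^n$ with compact support in $B$. The $\alpha$ numbers of a Radon measure
$\mu$ are
\[
\alpha_\mu(x,r)=r^{-d-1}\inf_{\mu'\text{ flat}}\ \sup_{f\in\Lambda(B(x,r))}
\Big|\int f\,d\mu-\int f\,d\mu'\Big|.
\]
\end{defn}

\begin{defn}
Let $0<\delta<1/10$. The set $E$ is \emph{$\delta$-uniformly rectifiable}
($\delta$-UR) if to each $x\in E$ and $r>0$ there corresponds a
$\delta$-Lipschitz graph $\Gamma$ that meets $B(x,r/2)$ and satisfies
$\HD^d(B(x,r)\cap(E\triangle\Gamma))\le\delta r^d$.
\end{defn}

If $E$ is $d$-Ahlfors regular and $d$-rectifiable, then at $\sigma$-almost
every $x$ it has an approximate tangent plane $T(x)\in G(n,d)$. This means that
$\HD^d|_{(E-x)/r}$ converges weakly to $\HD^d|_{T(x)}$ as $r\downarrow0$
\cite[Theorem 10.2]{Ma}. Corona decompositions are described in Definition
\ref{def:corona}.

\begin{thm}[{Jeznach \cite[Theorem 1.9]{Je}}]\label{thm:main}
Let $0<d<n$ and $C_E>0$, and put $\theta_0=\frac1{10(d+1)^2}$. There is
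$\delta_0=\delta_0(n,d,C_E)>0$ with the following property. Let
$E\subset\R^n$ be $d$-Ahlfors regular with constant $C_E$, and let
$0<\delta<\delta_0$. If one of the conditions below holds, then all of them
hold with $\delta$ replaced by $\delta^{\theta_0}$.
\begin{enumerate}[label=\textup{(\Alph*)},itemsep=0.4em]
\item\label{A} $E$ is $\delta$-UR.
\item\label{B} $E$ admits $\delta$-Corona decompositions.
\item\label{C} $E$ is upper regular with constant $1+\delta$, and every measure
$\mu=g\sigma$ with $g$ Borel and $(1+\delta)^{-1}\le g\le1+\delta$ satisfies
\[
\int_{B(x,r)}\int_0^r\alpha_\mu(y,t)^2\,\frac{dt}{t}\,d\mu(y)
\le\delta\,\mu(B(x,r))\qquad(x\in E,\ r>0).
\]
\item\label{D} $E$ is upper regular with constant $1+\delta$, and
$b\beta_1(x,r)\le\delta$ for all $x\in E$ and $r>0$.
\item\label{E} $E$ is upper regular with constant $1+\delta$, and is
$\delta$-Reifenberg flat.
\item\label{F} $E$ is $d$-rectifiable and lower regular with constant
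$1+\delta$, and for all $x\in E$ and $r>0$ some $V\in G(n,d)$ satisfies
\[
\fint_{B(x,r)}\|\pi_{T(y)}-\pi_V\|\,d\sigma(y)
+\sup_{y\in E\cap B(x,r)}\frac{|\pi_{V^\perp}(y-x)|}{r}\le\delta.
\]
\end{enumerate}
\end{thm}

\begin{rmk}
In \cite{Je} the exponent $\theta_0$ is unspecified and may depend on $n$, $d$
and $C_E$. We have not tried to optimize ours.
\end{rmk}

The proof is organized around \ref{E}. Section \ref{sec:easy} contains the
routine estimates that lead to it from \ref{A}--\ref{D}.

The geometric work is in Section \ref{sec:graph}. Assuming \ref{E}, we show
that each ball contains a compact set $K\subset E$ of almost full measure, at
whose points the approximating planes stay close to one subspace $V$ at all
smaller scales. The reason is that $E$ loses little area when projected to $V$,
while a ball with a tilted plane loses a definite amount. Because we stop on
approximating planes and not on tangent planes, we need not know beforehand that
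$E$ is rectifiable. The same argument works under \ref{F}. Conditions \ref{A}
and \ref{F} follow at once, and so does \ref{B}: the cubes whose parents meet
$K$ form one family of the Corona decomposition (Section \ref{sec:corona}).

In Section \ref{sec:alpha} we prove \ref{C} without using \ref{B} or any cubes.
We project $\mu$ to $V$, smooth it off the projection of $K$, and write the
resulting density as $1+\divg X$. The $\alpha$ numbers on $K$ are then
controlled by the distance to affine maps of two functions: $X$, and the map
whose graph contains $K$. A single Plancherel estimate handles both. Section
\ref{sec:end} collects the exponents.

Let us record where the ingredients come from. Obtaining a Lipschitz graph by
discarding the balls of large excess is classical in the theory of minimal
surfaces \cite{Ma}, and is the method of \cite{Se,Bl}; see also
\cite[Appendix A]{BEGTZ}. Jeznach \cite[Section 5]{Je} uses the loss of area
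under projection to control tangent planes, and the recursion in Section
\ref{sec:corona} is his, with a different stopping rule. The conclusion of
Lemma \ref{lem:proj} is known (compare \cite[Lemma 8.3]{DKT}), and our proof
follows the idea of Michael's retraction onto paraconvex sets \cite{Mi}. Lemma
\ref{lem:dor} is the $L^2$ case of Dorronsoro's theorem \cite{Do}, with its
well-known Fourier proof. Spreading mass over Whitney balls and comparing a
graph with an affine map are steps in Tolsa's estimates of $\alpha$ numbers
\cite[Section 4]{To09}, \cite[Section 2]{To15}. The vector field $X$ takes the
place of the martingale expansions in \cite{To09,Je}. Finally, Theorem
\ref{thm:alpha} is deduced by a John--Nirenberg--Str\"omberg argument, as in
\cite[Part IV]{DS93}.

\section{Preliminary definitions}\label{sec:prelim}

\subsection{Dyadic cubes}
A system of dyadic cubes for $E$ with constant $C_D\ge1$ is a family of nested
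Borel partitions $\Delta_j$ of $E$, $j\in\Z$, such that each $Q\in\Delta_j$
satisfies
\[
C_D^{-1}2^j\le\diam Q\le C_D2^j,\qquad
C_D^{-1}2^{jd}\le\sigma(Q)\le C_D2^{jd}.
\]
One also requires the cubes to have small boundaries, a property that we never
use. Every $d$-Ahlfors regular set has such a system, with $C_D$ depending only
on $n$, $d$ and the regularity constant \cite[Appendix 1]{Da}. As in \cite{Je},
we fix a large dimensional constant $C_{n,d}$ and consider only systems with
$C_D\le C_{n,d}$. Its value is irrelevant, provided that such a system exists
for every $\delta$-UR set with regularity constant at most $2$.

Write $\Delta=\bigcup_j\Delta_j$. As usual, a cube $Q\in\Delta_j$ remembers its
generation $\gen Q=j$, and an inclusion $Q\subset R$ between cubes entails
$\gen Q\le\gen R$. We set $\Delta(R)=\{Q\in\Delta:Q\subset R\}$. If
$Q\subset R$ and $\gen R=\gen Q+1$, then $R$ is the parent of $Q$, and $Q$ is a
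child of $R$. Each cube has a center $c_Q\in Q$, and $B_Q=B(c_Q,\diam Q)$.

\subsection{Corona decompositions with small constant}

\begin{defn}[{\cite[Definition 2.1]{Je}}]\label{def:corona}
The set $E$ \emph{admits $\delta$-Corona decompositions} if it has a system
$\Delta$ as above with the following property. Given $R_0\in\Delta$, for each
cube $R\subset\delta^{-1}B_{R_0}$ with $\gen R=\gen R_0$ one can find a
partition $\family(R)$ of $\Delta(R)$, and $\delta$-Lipschitz graphs
$\Gamma(S)$ for $S\in\family(R)$, subject to four requirements.
\begin{enumerate}[label=(\roman*),itemsep=0.3em]
\item\label{c1} Each $S$ has a top cube $Q(S)\in S$ containing all its members.
If $Q\in S$, then $S$ contains every cube between $Q$ and $Q(S)$, and contains
either all or none of the children of $Q$.
\item\label{c2} With $\Gamma=\Gamma(S)$, we have
$\HD^d(\delta^{-1}B_{Q(S)}\cap(E\triangle\Gamma))\le\delta\,\sigma(Q(S))$, and
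\[
\dist(y,E)+\dist(y,\Gamma)\le\delta\diam Q
\]
whenever $Q\in S$ and $y\in\delta^{-1}B_Q\cap(E\cup\Gamma)$.
\item\label{c3} Every $R'\in\Delta(R)$ satisfies
$\sum_{S\in\family(R),\,Q(S)\subset R'}\sigma(Q(S))\le(1+\delta)\,\sigma(R')$.
\item\label{c4} The graph assigned to the family of $\family(R)$ that contains
$R$ is the same for all these cubes $R$.
\end{enumerate}
\end{defn}

\subsection{Constants and elementary facts}
From now on $E$ is $d$-Ahlfors regular with constant $C_E$. Constants $C$
depend only on $n$, $d$ and $C_E$, and $\delta$ is always assumed small in terms
of these three numbers.

We use three elementary facts. First, for $V,W\in G(n,d)$,
\begin{equation}\label{eq:angle}
\|\pi_W-\pi_V\|=\max\{|\pi_{V^\perp}w|:w\in W,\ |w|=1\},
\end{equation}
both sides being the sine of the largest principal angle. Second, a Borel subset
$U$ of an $L$-Lipschitz graph over $V$ satisfies
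\begin{equation}\label{eq:area}
\HD^d(\pi_VU)\le\HD^d(U)\le(1+L)^d\,\HD^d(\pi_VU).
\end{equation}
In particular the graph has measure at most $(1+L)^dr^d$ in a closed ball of
radius $r$. Third, $\alpha_\mu(x,t)\le t^{-d}\mu(B(x,t))$, and
\begin{equation}\label{eq:mono}
s^{d+1}\alpha_\mu(y,s)\le t^{d+1}\alpha_\mu(x,t)
\qquad\text{if }B(y,s)\subset B(x,t).
\end{equation}

\section{The first four conditions imply Reifenberg flatness}\label{sec:easy}

This section leads from each of \ref{A}--\ref{D} to \ref{E}. The estimates are
standard; compare \cite[Lemma 2.3]{Je} and \cite[Lemma 3.2]{To09}.

\begin{lemma}\label{lem:easy}
When the hypothesis holds with constant $\delta$,
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \ref{B} implies \ref{A} with constant $C\delta$;
\item \ref{A} implies \ref{D} with constant $C\delta$;
\item \ref{C} implies \ref{D} with constant $C\delta^{1/2}$;
\item \ref{D} implies \ref{E} with constant $C\delta^{1/(d+1)}$.
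\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x\in E$ and $r>0$, and let $B=B(x,r)$.

(1) Take $R\in\Delta_j$ containing $x$, where $2^j\le r<2^{j+1}$. Then
$B\subset\delta^{-1}B_R$, and $R$ is the top cube of a family in $\family(R)$.
By \ref{c2}, the graph $\Gamma$ of that family satisfies
$\HD^d(B\cap(E\triangle\Gamma))\le C\delta r^d$ and
$\dist(x,\Gamma)\le C\delta r<r/2$.

(2) By \eqref{eq:area}, $\sigma(B)\le((1+\delta)^d+\delta)r^d$. Now let
$\Gamma$, a graph over $V$, be given by \ref{A} for the ball $2B$. Choose
$p\in\Gamma\cap B$ and put $P=p+V$. A point $y\in E\cap B$ is within $2\delta r$
of $P$ if $y\in\Gamma$, and within $2r$ otherwise. A point $w\in P\cap B$ is
within $2\delta r$ of the point $w'\in\Gamma\cap2B$ that has the same projection
to $V$. So $w$ is within $2\delta r$ of $E$ if $w'\in E$, and within $r$
otherwise. In both cases the second alternative occurs on a set of measure at
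most $\delta(2r)^d$. Hence $b\beta_1(x,r)\le C\delta$.

(3) Take $g=1$. By \eqref{eq:mono},
$\alpha_\sigma(x,4r)\le C\alpha_\sigma(y,t)$ for $y\in B$ and $5r\le t\le6r$.
Thus \ref{C}, applied in $6B$, gives $\alpha_\sigma(x,4r)\le C\delta^{1/2}$.
Choose $c>0$ and $P$ with
\[
\Big|\int f\,d\sigma-c\int_Pf\,d\HD^d\Big|\le C\delta^{1/2}r^{d+1}
\qquad\text{for all }f\in\Lambda(4B).
\]
The function $\chi=(3r-|\cdot-x|)_+$ has $\int\chi\,d\sigma\ge r^{d+1}/C$.
Testing with it shows that $c\ge1/C$ and that $P$ meets $3B$. Consequently
$\dist(\cdot,P)\le2\chi$ and $\dist(\cdot,E)\le\chi$ on $B$. Testing with
$\min(\chi,\dist(\cdot,P))$ and with $\min(\chi,\dist(\cdot,E))$ now bounds the
two integrals in $b\beta_1(x,r)$ by $C\delta^{1/2}r^{d+1}$.

(4) Choose $P$ for which the two integrals in $b\beta_1(x,2r)$ are at most
$C\delta r^{d+1}$. For $y\in E\cap\Bc$, let $a=\min(r,\dist(y,P))$. Then
$\dist(\cdot,P)\ge a/2$ on $B(y,a/2)\subset2B$, so
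$a^{d+1}\le C\delta r^{d+1}$ by lower regularity. Hence
$\dist(y,P)\le C\delta^{1/(d+1)}r$, and in particular $P$ meets $B$. The same
argument applies with the roles of $E$ and $P$ exchanged.
\end{proof}

\section{Flatness implies good Lipschitz approximations}\label{sec:graph}

In this section we assume \ref{E} or \ref{F}, and construct the set $K$ on which
the rest of the paper is based. For $x\in E$ and $r>0$ we fix
$V(x,r)\in G(n,d)$ as follows. Under \ref{F}, it is the subspace provided by
that condition. Under \ref{E}, it is the direction of a plane that witnesses
$b\beta_\infty(x,2r)<2\delta$; such a plane passes within $4\delta r$ of $x$. In
both cases
\begin{equation}\label{eq:flat1}
\dist(y,x+V(x,r))\le8\delta r\qquad\text{for }y\in E\cap B(x,r),
\end{equation}
and under \ref{E} we also have
\begin{equation}\label{eq:flat2}
\dist(y,E)\le8\delta r\qquad\text{for }y\in(x+V(x,r))\cap\Bc(x,r).
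\end{equation}

The first lemma says that a Reifenberg flat set has no holes.

\begin{lemma}\label{lem:proj}
Assume \ref{E}. For $x\in E$ and $r>0$, the projection of $E\cap B(x,r)$ to
$V(x,r)$ contains a disk of radius $(1-64\delta)r$. In particular,
$\sigma(B(x,r))\ge(1-64\delta)^dr^d$.
\end{lemma}

\begin{proof}
For $t>0$ let $N_t=\{y\in\R^n:\dist(y,E)\le t\}$. Define a continuous map on
$N_t$ by
\[
\Phi_t(y)=\frac{\int w\,(2t-|w-y|)_+\,d\sigma(w)}{\int(2t-|w-y|)_+\,d\sigma(w)}.
\]
This is an average of points of $E\cap B(y,2t)$, so $|\Phi_t(y)-y|\le2t$. Choose
$p\in E$ with $|p-y|\le t$. By \eqref{eq:flat1}, the closed convex set
\[
\{w\in\Bc(p,3t):\dist(w,p+V(p,3t))\le24\delta t\}
\]
contains $E\cap B(y,2t)$, and therefore contains $\Phi_t(y)$. By
\eqref{eq:flat2}, it lies in $N_{48\delta t}$. Thus
$\Phi_t(N_t)\subset N_{t/2}$. It follows that the compositions
$\Phi_{t/2^k}\circ\dots\circ\Phi_{t/2}\circ\Phi_t$ converge uniformly to a
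continuous map $f:N_t\to E$ with $|f(y)-y|\le4t$.

We may assume that $x=0$. Put $V=V(0,r)$ and $t=8\delta r$, so that
$V\cap\Bc(0,r)\subset N_t$. Let $z\in V$ with $|z|<r-8t$. The map
$w\mapsto z+w-\pi_Vf(w)$ sends the disk $V\cap\Bc(z,4t)$ into itself, so it has
a fixed point $w$ by Brouwer's theorem. Then $f(w)\in E\cap B(0,r)$ and
$\pi_Vf(w)=z$.
\end{proof}

\begin{thm}\label{thm:graph}
Assume \ref{E} or \ref{F}, and put $\epsilon=\delta^{1/3}$. Let $B=B(x_0,r)$
with $x_0\in E$, and write $V=V(x_0,4r)$, $\pi=\pi_V$ and
$\pi^\perp=\pi_{V^\perp}$. There are a compact set $K\subset E\cap\Bc$ and a
$3\epsilon$-Lipschitz graph $\Gamma\supset K$ over $V$ such that
\begin{gather}
\sigma(K)\ge(1-C\epsilon)r^d,\qquad
\HD^d\big((\Bc\cap(E\cup\Gamma))\setminus K\big)\le C\epsilon r^d,
\label{eq:small}\\
|\pi^\perp(y-x)|\le3\epsilon|\pi(y-x)|
\qquad\text{for }x\in K,\ y\in E\cap\Bc.\label{eq:cone}
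\end{gather}
Under \ref{E} we have in addition
\begin{equation}\label{eq:close}
\dist(y,E)+\dist(y,\Gamma)\le C\epsilon\dist(y,K)
\qquad\text{for }y\in\Bc\cap(E\cup\Gamma).
\end{equation}
\end{thm}

\begin{proof}
Call a ball $B(x,s)$ \emph{tilted} if $x\in E\cap\Bc$, $0<s\le3r$ and
$\|\pi_{V(x,s)}-\pi\|>\epsilon$. All tilted balls lie in $4B$.

\medskip
\noindent\textbf{Step one}: tilted balls carry excess. Define the excess of a
ball $U$ by
\[
\omega(U)=
\begin{cases}
\sigma(U)-\HD^d(\pi(E\cap U))&\text{under \ref{E}},\\[2pt]
\int_U\|\pi_{T(y)}-\pi\|\,d\sigma(y)&\text{under \ref{F}}.
\end{cases}
\]
We claim that
\begin{align}
&\textstyle\sum_i\omega(B_i)\le\omega(4B)\le C\delta r^d
&&\text{for disjoint balls }B_i\subset4B,\label{eq:total}\\
&\omega(B(x,s))\ge\epsilon^2s^d/4&&\text{if $B(x,s)$ is tilted}.\label{eq:cost}
\end{align}
Under \ref{F}, \eqref{eq:total} is immediate. So is \eqref{eq:cost}, since the
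triangle inequality gives $\omega(B(x,s))\ge(\epsilon-\delta)\sigma(B(x,s))$.

Assume \ref{E}. As $\pi$ does not increase $\HD^d$,
\[
\HD^d(\pi(E\cap4B))\le\sum_i\HD^d(\pi(E\cap B_i))
+\sigma\Big(4B\setminus\bigcup_iB_i\Big),
\]
which is the first inequality in \eqref{eq:total}. The second follows from
$\sigma(4B)\le(1+\delta)(4r)^d$ and Lemma \ref{lem:proj}. Now let $B(x,s)$ be
tilted, and put $W=V(x,s)$. The singular values of $\pi|_W$ are at most $1$, and
by \eqref{eq:angle} the smallest is at most
$\sqrt{1-\epsilon^2}\le1-\epsilon^2/2$. So $\pi(W\cap B(0,s))$ lies in a solid
ellipsoid $\mathcal E\subset V$, centered at $0$, with semiaxes
$s,\dots,s,(1-\epsilon^2/2)s$. Since $\mathcal E$ is convex and contains
$V\cap\Bc(0,s/2)$, \eqref{eq:flat1} shows that
$\pi(E\cap B(x,s))\subset\pi x+(1+16\delta)\mathcal E$. By Lemma
\ref{lem:proj},
\[
s^{-d}\omega(B(x,s))\ge(1-64\delta)^d-(1+16\delta)^d(1-\epsilon^2/2)
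\ge\epsilon^2/2-C\delta.
\]
This gives \eqref{eq:cost}, because $\delta=\epsilon^3$.

\medskip
\noindent\textbf{Step two}: we remove the tilted balls. By the Vitali covering
lemma, there are countably many disjoint tilted balls $B_i$, of radii $s_i$,
such that the $5B_i$ cover all tilted balls. The set
$K=(E\cap\Bc)\setminus\bigcup_i5B_i$ is compact, and by Step one
\[
\sigma(\Bc\setminus K)\le C\sum_is_i^d\le C\epsilon^{-2}\delta r^d
=C\epsilon r^d.
\]
We know that $\sigma(B)\ge(1-C\delta)r^d$, from Lemma \ref{lem:proj} or from
\ref{F}. Hence $\sigma(K)\ge(1-C\epsilon)r^d$.

Let $x\in K$ and $y\in\Bc\setminus\{x\}$, and put $s=\frac32|y-x|\le3r$. The
ball $B(x,s)$ is not tilted, so $\|\pi_{V(x,s)}-\pi\|\le\epsilon$. If $y\in E$,
then \eqref{eq:flat1} gives $|\pi^\perp(y-x)|\le(12\delta+\epsilon)|y-x|$, and
\eqref{eq:cone} follows. In particular, $K$ is the graph of a
$3\epsilon$-Lipschitz map on $\pi K$. Extend this map to $V$ by Kirszbraun's
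theorem, and let $\Gamma$ be its graph. By \eqref{eq:area},
\[
\HD^d\big((\Bc\cap\Gamma)\setminus K\big)\le(1+3\epsilon)^dr^d-\sigma(K)
\le C\epsilon r^d,
\]
which completes the proof of \eqref{eq:small}.

Finally, assume \ref{E} and keep $x$, $y$, $s$ as above. If $y\in E$, then by
\eqref{eq:cone} the point of $\Gamma$ above $\pi y$ is within $6\epsilon|y-x|$
of $y$. If $y\in\Gamma$, then $y$ is within $4\epsilon|y-x|$ of its projection
to $x+V(x,s)$, and by \eqref{eq:flat2} this projection is within $8\delta s$ of
$E$. Taking for $x$ a point of $K$ nearest to $y$ proves \eqref{eq:close} for
$y\notin K$. For $y\in K$ it is trivial.
\end{proof}

\begin{cor}\label{cor:AF}
Each of \ref{E} and \ref{F} implies \ref{A} with constant $C\delta^{1/3}$, and
\ref{E} implies \ref{F} with constant $C\delta^{1/3}$.
\end{cor}

\begin{proof}
The set $E\triangle\Gamma$ is disjoint from $K$. Also, $K$ meets $\frac12B$, by
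\eqref{eq:small} and lower regularity. So \eqref{eq:small} gives \ref{A}.

Assume \ref{E}. The lower regularity in \ref{F} is Lemma \ref{lem:proj}. Let
$E'$ be the union of the graphs $\Gamma$ for all balls with rational radius and
center in a countable dense subset of $E$. Any ball $B(x,s)$ centered on $E$
lies in one of these balls of radius at most $2s$, so
$\sigma(B(x,s)\setminus E')\le C\epsilon s^d\le\frac12\sigma(B(x,s))$. Thus
$E\setminus E'$ has no $\sigma$-density points. It is therefore null, and $E$ is
rectifiable.

If $x\in K\cap B$ and $T(x)$ exists, then \eqref{eq:cone} forces $T(x)$ to lie
in the closed cone $\{v:|\pi^\perp v|\le3\epsilon|\pi v|\}$. Hence
$\|\pi_{T(x)}-\pi\|\le3\epsilon$, by \eqref{eq:angle}. With \eqref{eq:small},
this gives $\fint_B\|\pi_{T(x)}-\pi\|\,d\sigma\le C\epsilon$. Lastly,
$|\pi^\perp(y-x_0)|\le32\delta r$ on $E\cap B$, by \eqref{eq:flat1}.
\end{proof}

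\section{Reifenberg flatness implies Corona decompositions}\label{sec:corona}

Here we pass from \ref{E} to \ref{B}. The set $K$ tells us where to stop, and
\eqref{eq:close} supplies the distance estimates at all scales at once.

\begin{thm}\label{thm:corona}
Assume \ref{E}, and put $\epsilon=\delta^{1/3}$. There is $C_0=C_0(n,d,C_E)$
such that $E$ admits $\eta$-Corona decompositions whenever $0<\eta<1$ and
$C_0\epsilon\le\eta^{d+1}$.
\end{thm}

\begin{proof}
By Section \ref{sec:graph}, $E$ is $C\epsilon$-UR and has regularity constant at
most $2$. So it has a system $\Delta$ with $C_D\le C_{n,d}$, and we fix any such
system. Say that a ball $B$ centered on $E$ is \emph{adapted} to a cube $R$ if
it contains $2\eta^{-1}B_R$ and has radius at most $3C_D^4\eta^{-1}\diam R$.

Given $R$ and an adapted ball $B$, take $K$ and $\Gamma$ from Theorem
\ref{thm:graph}. If $C_0$ is large, then $\Gamma$ is an $\eta$-Lipschitz graph
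and
\begin{equation}\label{eq:top}
\HD^d\big((B\cap(E\cup\Gamma))\setminus K\big)
\le C\epsilon\eta^{-d}\sigma(R)\le\tfrac\eta2\,\sigma(R).
\end{equation}
In particular $R$ meets $K$. Define
\[
S=\{R\}\cup\{Q\in\Delta(R):\text{the parent of $Q$ meets }K\},
\qquad\Gamma(S)=\Gamma.
\]
Requirement \ref{c1} is clear, and the measure bound in \ref{c2} follows from
\eqref{eq:top}. If $Q\in S$, then $\eta^{-1}B_Q\subset B$ and
$\dist(\cdot,K)\le C\eta^{-1}\diam Q$ on $\eta^{-1}B_Q$. Since
$C\epsilon\eta^{-1}\le\eta$, \eqref{eq:close} gives the distance bound in
\ref{c2}.

The maximal cubes $R'$ of $\Delta(R)\setminus S$ are disjoint and do not meet
$K$. By \eqref{eq:top}, their total measure is at most $\frac\eta2\sigma(R)$.
Repeat the construction in each $R'$, with the adapted ball $2\eta^{-1}B_{R'}$,
and continue in this way. This produces a partition $\family(R)$ of $\Delta(R)$.
The top cubes contained in a given top cube $Q$ have total measure at most
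\[
\sum_{k\ge0}(\eta/2)^k\sigma(Q)\le(1+\eta)\sigma(Q).
\]
Summing over the maximal top cubes inside an arbitrary cube of $\Delta(R)$ gives
\ref{c3}.

Finally, given $R_0$, the ball $3C_D^2\eta^{-1}B_{R_0}$ is adapted to every cube
$R\subset\eta^{-1}B_{R_0}$ with $\gen R=\gen R_0$. We start all the partitions
$\family(R)$ from this ball, with the same $K$ and $\Gamma$, and obtain
\ref{c4}.
\end{proof}

\section{Reifenberg flatness implies that the
\texorpdfstring{$\alpha$}{alpha} numbers are small}\label{sec:alpha}

We now pass from \ref{E} to \ref{C}, which is Theorem \ref{thm:alpha}. We first
estimate the $\alpha$ numbers at points of $K$, and then absorb the remaining
points.

On $\R^d$ we write $dw$ and $|\cdot|$ for $\HD^d$, a multiple of Lebesgue
measure, and $B_d(z,t)$ for balls. Fix an even function
$0\le\psi\in C_c^\infty(B_d(0,1))$ with integral $1$, and let
$\psi_t=t^{-d}\psi(\cdot/t)$. For a vector-valued
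$u\in W^{1,2}_{\mathrm{loc}}(\R^d)$, define an affine approximation and its
error by
\begin{align*}
u_{z,t}(w)&=(\psi_t*u)(z)+(\psi_t*\nabla u)(z)(w-z),\\
\Omega_u(z,t)&=t^{-d-1}\int_{B_d(z,t)}|u-u_{z,t}|\,dw.
\end{align*}

\begin{lemma}\label{lem:dor}
$\displaystyle\int_{\R^d}\int_0^\infty\Omega_u(z,t)^2\,\frac{dt}{t}\,dz
\le C\|\nabla u\|_2^2$.
\end{lemma}

\begin{proof}
By Poincar\'e's inequality, $\Omega_u(z,t)$ is a continuous function of
$\nabla u\in L^2$. Every gradient in $L^2$ is a limit of gradients of test
functions, so by Fatou's lemma we may assume that $u\in C_c^\infty$. By
Cauchy--Schwarz,
\[
\Omega_u(z,t)^2\le t^{-2}\int_{B_d(0,1)}|(u-u_{z,t})(z+tv)|^2\,dv.
\]
As a function of $z$, $(u-u_{z,t})(z+tv)$ has Fourier transform
$m_v(t\xi)\widehat u(\xi)$, where
$m_v(\xi)=e^{iv\cdot\xi}-\widehat\psi(\xi)(1+iv\cdot\xi)$. The function
$\widehat\psi$ decays rapidly and equals $1+O(|\xi|^2)$, so
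$|m_v(\xi)|\le C\min(|\xi|^2,1)$ for $|v|\le1$. The lemma follows from
Plancherel's theorem and the identity
$\int_0^\infty\min(t^4|\xi|^4,1)\,t^{-3}\,dt=|\xi|^2$.
\end{proof}

For the rest of the section we assume \ref{E} and put $\epsilon=\delta^{1/3}$.
We fix $\mu=g\sigma$, where $g$ is Borel and $|g-1|\le\eta\le1/2$.

\begin{lemma}\label{lem:onK}
Let $B=B(x_0,r)$ and $K$ be as in Theorem \ref{thm:graph}. Then
\[
\int_{K\cap\frac12B}\int_0^{r/2}\alpha_\mu(x,t)^2\,\frac{dt}{t}\,d\mu(x)
\le C(\epsilon+\eta^2)r^d.
\]
\end{lemma}

\begin{proof}
We may assume that $B=B(0,1)$ and $V=\R^d\subset\R^d\times\R^{n-d}$. Put
$Z=\pi K$, $Z^c=\R^d\setminus Z$ and $D(w)=\dist(w,Z)$. Let $\nu$ be the
push-forward of $\mu|_{\Bc}$ under $\pi$.

The set $K$ is the graph of a $3\epsilon$-Lipschitz map $A$ on $Z$, and
$|A|\le32\delta$ by \eqref{eq:flat1}. We may therefore set $A=0$ outside
$B_d(0,2)$ and then extend $A$ to $\R^d$ with the same Lipschitz constant. In
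particular $\|\nabla A\|_2^2\le C\epsilon^2$.

For $x\in K$ and $y\in E\cap\Bc$, \eqref{eq:cone} gives
$|y-x|\le2|\pi y-\pi x|$ and
$|\pi^\perp y-A(\pi y)|\le6\epsilon|\pi y-\pi x|$. Hence
\begin{align}
\nu(B_d(z,s))&\le Cs^d&&\text{for }z\in Z,\ s>0,\label{eq:growth}\\
|\pi^\perp y-A(\pi y)|&\le D(\pi y)&&\text{for }y\in E\cap\Bc,\label{eq:height}
\end{align}
and the only points of $E\cap\Bc$ that project into $Z$ are those of $K$. By
\eqref{eq:area} and \eqref{eq:small}, it follows that $\nu|_Z$ has a density
$h_0$, and that
\begin{equation}\label{eq:nu}
|h_0-1|\le\eta+C\epsilon\ \text{ on }Z,\qquad|Z|\ge1-C\epsilon,\qquad
\nu(Z^c)\le C\epsilon.
\end{equation}

\medskip
\noindent\textbf{Step one}: we replace $\nu$ by a bounded density. Spread the
mass at each $w\in Z^c$ evenly over the ball $U_w=B_d(w,D(w)/2)\subset Z^c$.
That is, set
\[
h=h_0\one_Z+\int_{Z^c}\frac{\one_{U_w}}{|U_w|}\,d\nu(w).
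\]
If $v\in U_w$, then $\frac12D(w)\le D(v)\le\frac32D(w)$, and so
$w\in B_d(v,D(v))$. Applying \eqref{eq:growth} at a point of $Z$ nearest to
$v$, we get
\[
h(v)\le CD(v)^{-d}\,\nu\big(B_d(v,D(v))\big)\le C\qquad\text{for }v\in Z^c.
\]
Thus $0\le h\le C$, $h$ has compact support, and
$\int_{Z^c}h\,dw=\nu(Z^c)\le C\epsilon$. Put $k=h-\one_{B_d(0,1)}$. Splitting
the integral between $Z$ and $Z^c$ and using \eqref{eq:nu}, we find
\[
\|k\|_2^2\le(\eta+C\epsilon)^2+\int_{Z^c}h^2\,dw+|B_d(0,1)\setminus Z|
\le C(\epsilon+\eta^2).
\]
Let $X=\nabla\Delta^{-1}k$ be the gradient of the Newtonian potential of $k$ (a
primitive of $k$ if $d=1$). Then $X\in W^{1,2}_{\mathrm{loc}}$, $\divg X=k$, and
$\|\nabla X\|_2=\|k\|_2$ by Plancherel's theorem. So
\begin{equation}\label{eq:energy}
\|\nabla A\|_2^2+\|\nabla X\|_2^2\le C(\epsilon+\eta^2).
\end{equation}

\medskip
\noindent\textbf{Step two}: a pointwise bound. Let $x\in K\cap\frac12B$,
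$z=\pi x$ and $0<t\le1/2$. We claim that
\begin{equation}\label{eq:point}
\alpha_\mu(x,t)\le C\big(\Omega_A(z,t)+\Omega_X(z,t)+\Theta(z,t)\big),
\end{equation}
where $\Theta(z,t)=t^{-d-1}\int_{B_d(z,2t)}D\,d\nu$.

Write $U=B_d(z,t)\subset B_d(0,1)$ and $c=(\psi_t*h)(z)\in[0,C]$. Let $\mu'$ be
the push-forward of $c\,dw$ under the affine map $w\mapsto(w,A_{z,t}(w))$. It is
a flat measure (or a limit of flat measures, if $c=0$), so we may use it to
bound $\alpha_\mu(x,t)$. Given $f\in\Lambda(B(x,t))$, the function
$\phi(w)=f(w,A(w))$ is $2$-Lipschitz and has compact support in $U$. We go from
$\int f\,d\mu$ to $\int f\,d\mu'$ in four moves.

First, $f(y)$ and $\phi(\pi y)$ both vanish unless $\pi y\in U$, and $f$
vanishes outside $B$. So \eqref{eq:height} gives
\[
\Big|\int f\,d\mu-\int\phi\,d\nu\Big|\le\int_UD\,d\nu.
\]
Second, $D(w)\le|w-z|$, so $U_w$ does not meet $U$ when $|w-z|\ge2t$. Hence
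\[
\Big|\int\phi\,d\nu-\int\phi h\,dw\Big|
\le\int_{Z^c}\Big|\phi(w)-\fint_{U_w}\phi\Big|\,d\nu(w)
\le\int_{B_d(z,2t)}D\,d\nu.
\]
Third, $h=1+\divg X$ on $U$, and therefore $c=1+\divg X_{z,t}$. Integrating by
parts,
\[
\Big|\int\phi\,(h-c)\,dw\Big|
=\Big|\int\nabla\phi\cdot(X-X_{z,t})\,dw\Big|\le2\int_U|X-X_{z,t}|\,dw.
\]
Fourth, since $f$ is $1$-Lipschitz,
\[
\Big|c\int\phi\,dw-\int f\,d\mu'\Big|\le c\int_U|A-A_{z,t}|\,dw.
\]
Adding the four estimates proves \eqref{eq:point}.

\medskip
\noindent\textbf{Step three}: we integrate. For $z\in Z$ we have $D\le2t$ on
$B_d(z,2t)$, so $\Theta(z,t)\le C$ by \eqref{eq:growth}. Moreover, $B_d(w,2t)$
meets $Z$ only if $t>D(w)/2$. Using $\Theta^2\le C\Theta$ and Fubini's theorem,
\[
\int_Z\int_0^\infty\Theta(z,t)^2\,\frac{dt}{t}\,dz
\le C\int_{Z^c}D(w)\int_{D(w)/2}^\infty\frac{dt}{t^2}\,d\nu(w)
\le C\nu(Z^c)\le C\epsilon.
\]
The other two terms in \eqref{eq:point} are controlled by Lemma \ref{lem:dor}
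and \eqref{eq:energy}. Since $\pi$ sends $\mu|_K$ to a measure on $Z$ with
bounded density, the lemma follows.
\end{proof}

\begin{thm}\label{thm:alpha}
Under the assumptions above, for all $x_0\in E$ and $r>0$,
\[
\int_{B(x_0,r)}\int_0^r\alpha_\mu(y,t)^2\,\frac{dt}{t}\,d\mu(y)
\le C(\epsilon+\eta^2)r^d.
\]
\end{thm}

\begin{proof}
Put $\lambda=\epsilon+\eta^2$. Fix $0<\kappa<1$, let $\tau$ be the measure
$\alpha_\mu(y,t)^2\,d\mu(y)\,dt/t$ restricted to $\{\kappa<t<1/\kappa\}$, and
set
\[
N=\sup_{x\in E,\ s>0}s^{-d}\,\tau\big(B(x,s)\times(0,s)\big).
\]
Since $\alpha_\mu$ is bounded, $N$ is finite. It suffices to show that
$N\le C\lambda$, with $C$ independent of $\kappa$.

Let $B=B(x_0,r)$, and take the set $K$ associated with $4B$. For a large number
$M$, let
\[
K'=\Big\{x\in K\cap2B:\int_0^{2r}\alpha_\mu(x,t)^2\,\frac{dt}{t}\le M\lambda\Big\}.
\]
By \eqref{eq:small}, Lemma \ref{lem:onK} and Chebyshev's inequality,
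\begin{equation}\label{eq:cheb}
\mu(2B\setminus K')\le C(\epsilon+M^{-1})r^d.
\end{equation}
In particular $K'$ meets $B$, so the function $\rho=\dist(\cdot,K')$ is less
than $2r$ on $B$. We split $(E\cap B)\times(0,r)$ into two regions.

Consider first the region $t>\rho(y)$. Given $y\in E\cap B$ and $\rho(y)<s<r$,
choose $x\in K'$ with $|x-y|<s$. By \eqref{eq:mono},
$\alpha_\mu(y,t)\le C\alpha_\mu(x,2t)$ for $t\ge s$, and hence
$\int_s^r\alpha_\mu(y,t)^2\,dt/t\le CM\lambda$. Letting $s\downarrow\rho(y)$ and
integrating in $y$, we see that this region has $\tau$-measure at most
$CM\lambda r^d$.

For the region $t\le\rho(y)$, apply the Vitali covering lemma to the balls
$B(y,\rho(y)/10)$ with $y\in E\cap B$ and $\rho(y)>0$. We obtain disjoint balls
$B(y_i,\rho_i/10)\subset2B\setminus K'$, where $\rho_i=\rho(y_i)$, such that the
balls $B(y_i,\rho_i/2)$ cover all these points $y$. As $\rho<2\rho_i$ on
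$B(y_i,\rho_i/2)$, the region is covered by the sets
$B(y_i,2\rho_i)\times(0,2\rho_i)$. Its $\tau$-measure is therefore at most
\[
N\sum_i(2\rho_i)^d\le CN\sum_i\mu(B(y_i,\rho_i/10))\le CN\mu(2B\setminus K').
\]

Combining the two bounds with \eqref{eq:cheb} and taking the supremum over $B$,
we get $N\le CM\lambda+C(\epsilon+M^{-1})N$, with $C$ independent of $M$. For
$M$ large and $\delta$ small, in terms of $n$, $d$ and $C_E$, the last term is
at most $N/2$. Hence $N\le C\lambda$.
\end{proof}

\section{Proof of the main theorem}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Note that \ref{A}, \ref{D}, \ref{E} and \ref{F} become weaker as their constant
increases. Suppose that one of the six conditions holds with constant $\delta$.
By Lemma \ref{lem:easy}, preceded by Corollary \ref{cor:AF} in the case of
\ref{F}, condition \ref{E} holds with constant
$\delta_1=C\delta^{1/(3(d+1))}$. Put
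\[
\epsilon=\delta_1^{1/3}=C\delta^{1/(9(d+1))},\qquad\eta=\delta^{\theta_0}.
\]
Since $\eta^{d+1}=\delta^{1/(10(d+1))}$, both $\eta$ and $\epsilon/\eta^{d+1}$
are as small as we wish when $\delta_0$ is small.

Corollary \ref{cor:AF} gives \ref{A} and \ref{F} with constant $C\epsilon$, and
Lemma \ref{lem:easy} then gives \ref{D} with constant $C\epsilon$. So these
three conditions and \ref{E} hold with constant $\eta$. Theorem
\ref{thm:corona} gives \ref{B} with constant $\eta$. Finally, the upper
regularity in \ref{C} is part of \ref{E}. If $(1+\eta)^{-1}\le g\le1+\eta$ and
$\mu=g\sigma$, then Theorem \ref{thm:alpha} bounds the integral in \ref{C} by
$C(\epsilon+\eta^2)\mu(B(x,r))\le\eta\,\mu(B(x,r))$. Thus \ref{C} also holds
with constant $\eta$.
\end{proof}

\end{document}
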